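\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\pr}{\mathbf P}
\newcommand{\e}{\mathbf E}
\newcommand{\R}{\mathbf R}
\newcommand{\LL}{\mathbf L}
\newcommand{\jz}{\langle\zeta\rangle}
\newcommand{\W}{\mathcal W}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}
\title{Strong approximation of random walks in cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Koml\'os--Major--Tusn\'ady theorem for lattice random walks with bounded steps conditioned to stay in an arbitrary convex cone. Bridges, meanders and Doob transforms are coupled with their Brownian counterparts with a logarithmic error having exponential tails. For bridges, the bound is uniform in both endpoints, up to the boundary. The rate is optimal, and convexity cannot be dropped.
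\end{abstract}

\keywords{Random walk, cone, strong approximation, Brownian bridge, local limit theorem}
\maketitle

\section{Introduction}

\subsubsection*{Strong approximation of random walks}
Let $\{S(n)\}$ be a centered random walk in $\R^d$ with identity covariance and exponential moments. It can be coupled with a Brownian motion $B$ so that
\begin{equation}\label{eq:KMT}
\pr\Bigl(\max_{k\le n}|S(k)-B(k)|>C\log n+\lambda\Bigr)\le Ce^{-c\lambda}.
\end{equation}
This is due to Koml\'os, Major and Tusn\'ady \cite{KMT} for $d=1$, and to Zaitsev \cite{Za} in general. Conditioned versions do not follow from \eqref{eq:KMT}. For one-dimensional bridges they are proved in \cite{LTF,Ch,DiWu}; see also \cite{Qi}.

Now let $K$ be a convex cone and $\tau_x=\inf\{n\ge1:x+S(n)\notin K\}$. The local probabilities
\begin{equation*}
P_n(x,y)=\pr(x+S(n)=y,\ \tau_x>n)
\end{equation*}
were estimated by Varopoulos \cite{Va}. Denisov and Wachtel \cite{DW15,DW19} found their asymptotics for fixed $x$ and $y$, and Raschel and Tarrago \cite{RT} allowed $y$ to move, possibly along the boundary. Duraj and Wachtel \cite{DuWa} proved that the conditioned paths converge weakly to their Brownian analogues. In dimension one, rates of convergence for the position at time $n$ are known \cite{DTW1,DTW2,GX}.

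The proofs in \cite{DW15,RT,DuWa} rest on a coupling of the \textit{unconditioned} walk with Brownian motion. It becomes useful once the walk is at distance $n^{1/2-\varepsilon}$ from the boundary, and gives no control on the conditioned paths before that. Indeed, for a fixed starting point, the survival events of the two processes have polynomially small probabilities, whose ratio need not tend to one. We are not aware of any analogue of \eqref{eq:KMT} for the \textit{conditioned} laws in a general cone.

\subsubsection*{A glimpse of our results}
We prove such an analogue for walks with bounded lattice steps. Let $Z^K$ be the walk from $x$ to $y$ in $n$ steps conditioned to stay in $K$, and let $B^K$ be the Brownian bridge conditioned in the same way. Theorem \ref{thm:main} gives a coupling with
\begin{equation*}
\e\exp\Bigl(\kappa\sup_{t\le n}|Z^K_t-B^K_t|\Bigr)\le\frac1{P_n(x,y)},
\end{equation*}
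where $\kappa>0$ depends only on the cone and the steps. The error is thus $O(\log n)$ whenever $P_n(x,y)$ decays polynomially. The endpoints are arbitrary, and no irreducibility or regularity of $\partial K$ is required. Meanders and walks conditioned to stay in $K$ forever are treated in Theorem \ref{thm:free}.

The proof is an induction on $n$ for an exponential moment, as in \cite{LTF,Ch,DiWu}. To obtain the rate $\log n$, each step of the induction may cost only a bounded error, even near the boundary. This requires a local limit theorem with sharp remainder (Theorem \ref{thm:LLT}), which we derive from a Hessian estimate valid in convex domains. It also requires a substitute for the quantile coupling, which we derive from Gaussian isoperimetry.

\subsubsection*{Applications of our results}
First, the rescaled laws of a cone excursion and of the corresponding conditioned Brownian bridge are at Wasserstein distance $O(n^{-1/2}\log n)$ for the uniform norm. This makes the invariance principle of \cite{DuWa} quantitative, with the optimal rate.

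Secondly, in a Weyl chamber we obtain a logarithmic coupling of a fixed number of nonintersecting walk bridges with nonintersecting Brownian bridges. It remains valid when the endpoints are at macroscopic distance (Corollary \ref{cor:LD}).

Finally, \eqref{eq:KMT} is the tool by which \cite{GHS} compares infinite decorated planar maps with their Brownian models. The finite maps are encoded by quadrant excursions, and Theorem \ref{thm:main} supplies the corresponding coupling when the steps are bounded. We do not pursue the geometric consequences here.

\subsubsection*{Structure of the paper}
The results are stated in Section \ref{sec:statements}, and the tools are collected in Section \ref{sec:prelim}. Section \ref{sec:LLT} proves the local limit theorem and Section \ref{sec:coupling} constructs the couplings. Appendices \ref{app:BM} and \ref{app:transport} contain the Brownian estimates and the transport inequality.

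\section{Statement of the main results}\label{sec:statements}

\subsubsection*{Notations and assumptions}
The increments of $S$ are independent copies of $X$. We assume that:
\begin{enumerate}[label=($H\arabic*$)]
\item $X$ takes finitely many values, whose differences generate a lattice $\LL$;
\item the covariance of $X$ is the identity (its mean $\mu$ is arbitrary);
\item $K\ne\R^d$ is a nonempty open convex cone.
\end{enumerate}
Periodic walks are allowed. Any nondegenerate covariance reduces to $(H2)$ by a linear map.

Fix $b\ge1$ with $|X|\le b$, and a vector $e$ with $B(e,1)\subset K$. Write $\delta(z)=\mathrm{dist}(z,\R^d\setminus K)$, and $z\preceq z'$ if $z'-z\in\overline K$. Monotonicity always refers to this order. The function $\delta$ is concave on $\overline K$, and
\begin{equation*}
\delta(z+re)\ge\delta(z)+r\quad(z\in\overline K,\ r\ge0),\qquad \eta\preceq|\eta|e\quad(\eta\in\R^d).
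\end{equation*}

Let $p_n(z)=\pr(S(n)=z)$. A triple $(n,x,y)$ is \textit{admissible} if $x,y\in K$ and $p_n(y-x)>0$. We then denote by $Z$ the walk bridge from $x$ to $y$ in $n$ steps, and put
\begin{equation*}
q_n(x,y)=\frac{P_n(x,y)}{p_n(y-x)},\qquad v=\Bigl|\frac{y-x}n-\mu\Bigr|,\qquad\rho=\min\{\delta(x),\delta(y),\sqrt n\}.
\end{equation*}
Thus $q_n(x,y)$ is the probability that $Z$ stays in $K$. Let $\pi_n(x,y)$ be the same probability for the standard Brownian bridge. As above, $Z^K$ and $B^K$ are the conditioned bridges. Walks are interpolated linearly, and $\|\cdot\|$ is the uniform norm on $[0,n]$. Constants $c,C>0$ depend only on $K$ and the law of $X$, and may change from line to line.

\subsubsection*{Coupling of bridges}
\begin{theorem}\label{thm:main}
There exists $\kappa>0$ such that, for all $n\ge1$ and $x,y\in K$ with $P_n(x,y)>0$, the processes $Z^K$ and $B^K$ can be coupled so that
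\begin{equation*}
\e\exp\bigl(\kappa\|Z^K-B^K\|\bigr)\le\frac1{P_n(x,y)}.
\end{equation*}
\end{theorem}

The main intermediate result is the following.

\begin{theorem}\label{thm:LLT}
If $(n,x,y)$ is admissible, $\rho\ge1$ and $v\le n^{-1/8}$, then
\begin{equation*}
\Bigl|\frac{P_n(x,y)}{p_n(y-x)\,\pi_n(x,y)}-1\Bigr|\le C\Bigl(\frac1\rho+v\log\frac{2\sqrt n}\rho\Bigr).
\end{equation*}
\end{theorem}

Let $\mathcal C$ be a compact subset of the interior of the convex hull of the support of $X$. For $\theta\in\mathcal C$, let $\Sigma_\theta$ be the covariance of the exponential tilt of $X$ with mean $\theta$.

\begin{corollary}\label{cor:LD}
There are constants $\rho_1,c,C$, depending also on $\mathcal C$, with the following property. Let $(n,x,y)$ be admissible, with $\theta=(y-x)/n\in\mathcal C$ and $\delta(x),\delta(y)\ge\rho_1$. Then $Z^K$ can be coupled with the conditioned Brownian bridge $B^{K,\theta}$ of covariance $\Sigma_\theta$ so that
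\begin{equation*}
\pr\bigl(\|Z^K-B^{K,\theta}\|>C\log(2n)+\lambda\bigr)\le e^{-c\lambda},\qquad\lambda\ge0.
\end{equation*}
\end{corollary}

\subsubsection*{Meanders and Doob transforms}
Assume $\mu=0$, and let $k_n(x)$ be the probability that Brownian motion started at $x$ stays in $K$ up to time $n$. Let $u$ be the positive harmonic function in $K$ vanishing on $\partial K$; it is homogeneous of some degree $p$. By \cite{DW15,DW19} (see also \cite[Sec.~3.2]{RT}), there are a constant $\chi>0$ and a function $V\ge0$, harmonic for the killed walk, such that for $x\in K$,
\begin{equation}\label{eq:DW}
n^{p/2}\pr(\tau_x>n)\to\chi V(x),\qquad n^{p/2}k_n(x)\to\chi u(x).
\end{equation}

\begin{theorem}\label{thm:free}
Assume $\mu=0$. There exist $\kappa,C>0$ such that, for all $n\ge1$ and $x\in K$:
\begin{enumerate}[label=(\alph*)]
\item If $\pr(\tau_x>n)>0$, the walk and the Brownian motion started at $x$ and conditioned to stay in $K$ up to time $n$ can be coupled so that their difference $\Delta$ satisfies $\e e^{\kappa\|\Delta\|}\le Cn/\pr(\tau_x>n)$.
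\item If $V(x)>0$, the $V$-transform of the killed walk and the $u$-transform of killed Brownian motion, started at $x$, can be coupled on $[0,n]$ so that $\e e^{\kappa\|\Delta\|}\le Cn\,u(x+\sqrt ne)/V(x)$.
\end{enumerate}
\end{theorem}

\begin{remark}[The rate is optimal]
Suppose $\pi_n(x,y)\ge n^{-A}$. Cut $[0,n/2]$ into windows of length $s=\lfloor c\log n\rfloor$. On $[0,n/2]$, the Brownian bridge has a bounded density with respect to Brownian motion with drift $(y-x)/n$. For small $c$, the latter moves by more than $3bs$ in each window, independently, with probability at least $n^{-1/2}$. So $B^K$ makes such a move with probability $1-O(n^A\exp(-n^{1/3}))$. The walk moves by at most $bs$ in a window. Hence $\|Z^K-B^K\|\ge bs$ with high probability, under every coupling.
\end{remark}

\begin{remark}[Convexity cannot be dropped]
Take $K=\R^2\setminus(-\infty,0]^2$, steps $(\pm1,\pm1)$, $x=y=(3/4,1/2)$ and $n=2t$. Walks in the quadrant give $P_n(x,x)\ge cn^{-3}$. The set of allowed lattice displacements is symmetric in the two coordinates, so the difference of the coordinates of $Z^K_t$ has mean $1/4$.

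The density of $B^K_t$ is proportional to the square of the Dirichlet heat kernel. Let $\phi\in(0,3\pi/2)$ be the polar angle measured from a side of $K$, and $\ell(z)=|z|^{2/3}\cos(2\phi/3)$. By the classical Bessel series, the kernel at $(t,x,\sqrt t\,\xi)$ is proportional to
\begin{equation*}
u(\xi)e^{-|\xi|^2/2}\bigl(1+c\,t^{-1/3}\ell(x)\ell(\xi)+O(t^{-2/3}e^{C|\xi|})\bigr).
\end{equation*}
Here $\ell(x)\ne0$, and $\ell(\xi)(\xi_1-\xi_2)$ has constant sign. So the difference of the coordinates of $B^K_t$ has a mean of order $n^{1/6}$. Every coupling therefore satisfies $\e\|Z^K-B^K\|\ge cn^{1/6}$ for large $n$.
\end{remark}

\subsubsection*{Further directions}
Our steps are bounded, whereas \cite{DW15,RT} need only finitely many moments. It would be interesting to treat unbounded steps; already for free bridges, exponential moments do not suffice \cite{DiWu}. One may also ask whether Theorem \ref{thm:main} holds in convex domains other than cones.

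\section{Preliminary results}\label{sec:prelim}

\subsection{Brownian bridges in a cone}
For $w\in K$, put
\begin{equation*}
\psi_w(z)=\pr\bigl(z+B(s)+sw\in K\text{ for all }s\ge0\bigr).
\end{equation*}
With $s=nt/(n-t)$, the process $\frac{n-t}n(x+B(s)+sy/n)$ is a Brownian bridge from $x$ to $y$. Since $K$ is a cone, this gives the classical identity
\begin{equation*}
\pi_n(x,y)=\psi_{y/n}(x)=\psi_{x/n}(y).
\end{equation*}
The function $f=\psi_w$ is continuous, nondecreasing, and zero outside $K$. In $K$ it is positive and smooth, and solves
\begin{equation}\label{eq:PDE}
\tfrac12\Delta f+w\cdot\nabla f=0.
\end{equation}
It is log-concave because Gaussian measures are \cite{Bo}. We set
\begin{equation*}
f^\sharp(z)=\sup_{B(z,\delta(z)/4)}|\nabla^3f|.
\end{equation*}
The next two lemmas are proved in Appendix \ref{app:BM}. Their constants do not depend on $w$.

\begin{lemma}\label{lem:interior}
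Let $f=\psi_w$, $z\in K$ and $\delta=\delta(z)$. For $0\le r\le\delta$ and $\eta\in\R^d$,
\begin{equation}\label{eq:doubling}
f(z+re+r^2w)\le Cf(z),\qquad f(z+\eta)\le C(1+|\eta|/\delta)^Cf(z).
\end{equation}
Moreover, $|\nabla^jf(z)|\le Cf(z)\delta^{-j}$ for $j=1,2$, and
\begin{equation}\label{eq:third}
f^\sharp(z)\le C\delta^{-1-d}\int_{B(z,\delta/2)}|\nabla^2f|\le Cf(z)\delta^{-3}.
\end{equation}
\end{lemma}

Given a center $\bar z$ and a scale $\sigma>0$, we always write
\begin{equation*}
\zeta=\frac{z-\bar z}\sigma,\qquad\jz=1+|\zeta|,\qquad\gamma(z)=\frac{e^{-|\zeta|^2/2}}{(2\pi\sigma^2)^{d/2}},\qquad f^*=f(\bar z+\sigma e).
\end{equation*}

\begin{lemma}\label{lem:boundary}
Let $f=\psi_w$ and $\bar z\succeq\sigma^2w$. For all $z\in K$,
\begin{align}
f(z)&\le C\jz^Cf^*\min\{1,\delta(z)/\sigma\},\label{eq:linear}\\
e\cdot\nabla\log f(z)&\ge c/\delta(z)-C\jz/\sigma,\label{eq:repulsion}\\
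\int_{K\cap B(z,\sigma)}|\nabla^2f|&\le C\jz^Cf^*\sigma^{d-2}.\label{eq:hessian}
\end{align}
\end{lemma}

To \textit{split} $(n,x,y)$ at a time $0<t<n$ means to set $t_1=t$, $t_2=n-t$ and
\begin{equation*}
\sigma^2=\frac{t_1t_2}n,\qquad\bar z=\frac{t_2x+t_1y}n,\qquad f_1=\pi_{t_1}(x,\cdot),\qquad f_2=\pi_{t_2}(\cdot,y).
\end{equation*}
Note that $\frac12\min\{t_1,t_2\}\le\sigma^2\le\min\{t_1,t_2\}$. Since $\bar z=\sigma^2(x/t_1+y/t_2)$, Lemma \ref{lem:boundary} applies to both $f_1$ and $f_2$. The Markov property, monotonicity and \eqref{eq:linear} give the following, where $g$ is the density of $B^K_t$:
\begin{equation}\label{eq:split}
\pi_n(x,y)=\int\gamma f_1f_2\asymp f_1^*f_2^*,\qquad g=\frac{\gamma f_1f_2}{\pi_n(x,y)}\le C\sigma^{-d}e^{-c|\zeta|^2}.
\end{equation}
Also, $\pi_n(x+\sqrt ne,y+\sqrt ne)\ge c$, so \eqref{eq:doubling} yields
\begin{equation}\label{eq:polylower}
\pi_n(x,y)\ge c(\rho/\sqrt n)^C.
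\end{equation}

\begin{lemma}\label{lem:contraction}
Conditioned Brownian bridges of the same length, with endpoints $(x,y)$ and $(x',y')$, can be coupled within uniform distance $|x-x'|+|y-y'|$. Moreover, for $\kappa\le1$, every coupling of $Z^K$ and $B^K$ satisfies $\e e^{\kappa\|Z^K-B^K\|}\le e^{C\kappa n}$.
\end{lemma}

\begin{proof}
The process $B^K$ is a diffusion which never leaves $K$, with drift
\begin{equation*}
\frac{y-z}{n-t}+\nabla_z\log\pi_{n-t}(z,y).
\end{equation*}
This is the gradient of a smooth concave function of $z$. So the distance between two solutions driven by the same noise is nonincreasing. This allows us to move $x$, and time reversal allows us to move $y$.

For the second claim, move both endpoints by $\sqrt ne$. The conditioning then has probability at least $c$. Hence the uniform distance from $B^K$ to the segment joining $x$ to $y$ has exponential moment at most $e^{Cn}$. The walk is within $2bn$ of this segment. Jensen's inequality concludes.
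\end{proof}

\subsection{The unconditioned walk}
Let $Q\ni0$ be a bounded fundamental cell of $\LL$, of volume $|\LL|$. Split an admissible triple at an integer time $t$. The values $v_1,v_2$ of $v$ for $(t_1,x,z)$ and $(t_2,z,y)$ satisfy $v_i\le v+\sigma|\zeta|/t_i$. Hence
\begin{equation}\label{eq:vi}
v_i\le v+\frac{|\zeta|}\sigma,\qquad t_iv_i^2\le(t_i+\sigma^2)v^2+2|\zeta|^2,\qquad\sqrt{t_i}\,v_i^2\le2\sqrt n\,v^2+\frac{2|\zeta|^2}\sigma.
\end{equation}

\begin{lemma}\label{lem:walk}
There exist $v_0,\sigma_0>0$ such that:
\begin{enumerate}[label=(\alph*)]
\item If $v\le v_0$, then $\pr(Z_t=z)\le C\sigma^{-d}e^{-c|\zeta|^2}$.
\item If moreover $\sigma\ge\sigma_0$, $|\zeta|\le v_0\sigma$ and $z$ is in the coset of $\LL$ carrying $Z_t$, then
\begin{equation*}
\pr(Z_t=z)=|\LL|\,\gamma(z)\exp\bigl(O\bigl((v+\jz/\sigma)\jz^2\bigr)\bigr).
\end{equation*}
\item For any $v$, the first step of $Z$ has mean $(y-x)/n$ and covariance $\Id+O(v+n^{-1/2})$.
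\end{enumerate}
Statements (a) and (b) also hold for $x+S(t)$, with $\bar z=x+t\mu$, $\sigma^2=t$ and $v=0$.
\end{lemma}

\begin{proof}
The Cram\'er rate function $I$ of $X$ is analytic near $\mu$. It vanishes at $\mu$ together with its gradient, and its Hessian there is $\Id$. Tilt $X$ to have mean $z/n$ and apply the lattice local limit theorem with remainder \cite[Thm~22.1]{BR}. For large $n$, $|z/n-\mu|\le2v_0$ and $z$ in the coset of $S(n)$, this gives
\begin{equation*}
p_n(z)=|\LL|(2\pi n)^{-d/2}\exp\bigl(-nI(z/n)+O(|z/n-\mu|+n^{-1/2})\bigr).
\end{equation*}
Insert this in $\pr(Z_t=z)=p_{t_1}(z-x)p_{t_2}(y-z)/p_n(y-x)$ and expand $I$ to second order at $(y-x)/n$. The linear terms cancel, and (b) follows.

Tilting does not change the law of $Z$, so for (a) we may suppose that the mean is $(y-x)/n$. Then $p_n(y-x)\ge cn^{-d/2}$. The factors of the numerator are at most $Ct_i^{-d/2}e^{-c|z-\bar z|^2/t_i}$, by Hoeffding's inequality and $\max p_t\le Ct^{-d/2}$.

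In (c), the mean is given by exchangeability. If $v\le v_0$ and $n$ is large, then $p_{n-1}(y-x-s)/p_n(y-x)=1+O(v+n^{-1/2})$ for every step $s$. Otherwise there is nothing to prove. The same estimates give the last assertion.
\end{proof}

Every line parallel to $e$ meets $\{z\in K:\delta(z)\le s\}$ in a segment of length at most $s|e|$. So, for any coset $\Lambda$ of $\LL$, $\sigma\ge1/2$ and $s\ge1$, the weights $\omega(z)=\sigma^{-d}e^{-c|\zeta|^2}$ of the points of $\Lambda\cap K$ with $\delta\le s$ add up to at most $C\min\{1,s/\sigma\}$. Summing by parts,
\begin{equation}\label{eq:count}
\sum_{\Lambda\cap K}\frac\omega{(1+\delta)^2}\le\frac C\sigma,\qquad\sum_{\Lambda\cap K}\frac\omega{(1+\delta)^{1/2}}\le\frac C{\sqrt\sigma}.
\end{equation}

All constants below depend only on $d$, $b$, $|e|$, the geometry of $\LL$ and the constants of Lemma \ref{lem:walk}. They are therefore \textit{uniform under tilting}: $X$ may be replaced by its tilt with mean $\theta\in\mathcal C$, the walk and the cone being then mapped by $\Sigma_\theta^{-1/2}$.

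\subsection{A transport inequality}
The following is proved in Appendix \ref{app:transport}.

\begin{proposition}\label{prop:transport}
Let $\Theta\ge1$ and $\mathcal E(z)=\jz(\Theta+|\zeta|^2)/\sigma$. Let $F$ be log-concave, nondecreasing, zero outside $K$, positive and smooth in $K$, and satisfy \eqref{eq:repulsion}. Let $g$ be the probability density proportional to $\gamma F$. Let $Y$ take values in a coset $\Lambda$ of $\LL$, with $\delta(Y)\ge1$, and put $m(z)=\pr(Y=z)/|\LL|$. Assume that:
\begin{enumerate}[label=($T\arabic*$)]
\item $g\le C\sigma^{-d}e^{-c|\zeta|^2}$ and $m\le C\sigma^{-d}e^{C\Theta/\sigma-c|\zeta|^2}$;
\item $m\le g\,e^{C\mathcal E+C/\delta}$ on $\Lambda\cap K$;
\item $m\ge g\,e^{-C\mathcal E-C/\delta}$ at the points of $\Lambda$ where $\delta\ge C$ and $|\zeta|\le c\sigma$.
\end{enumerate}
If $\sigma$ is large enough, $Y$ can be coupled with a variable $Y'$ of density $g$ so that $\e e^{\kappa|Y-Y'|}\le e^{C'\kappa\Theta}$ for all $0\le\kappa\le\kappa_0$. The threshold for $\sigma$ and the constants $C',\kappa_0>0$ depend only on $K$, $\LL$ and the constants in the assumptions.
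\end{proposition}

\section{Local limit theorem with sharp remainder}\label{sec:LLT}

As in \cite{DW15}, we evaluate a Brownian harmonic function along the killed walk and add up the one-step errors. The pointwise bound $f^\sharp\le Cf\delta^{-3}$ would lose a logarithm. The next lemma avoids this loss by using \eqref{eq:hessian}.

\begin{lemma}\label{lem:sums}
Let $\rho\ge1$, split $(n,x,y)$ at an integer time, and put $\varsigma=\max\{\sigma,\rho\}$. Summing over the points of a coset of $\LL$ with $\delta\ge1$,
\begin{equation*}
\sum\omega f_1(f_2^\sharp+f_2\delta^{-4})\le C\pi_n(x,y)\varsigma^{-3},\qquad\sum\omega f_1f_2\delta^{-2}\le C\pi_n(x,y)\varsigma^{-2}.
\end{equation*}
\end{lemma}

\begin{proof}
By \eqref{eq:split} we may replace $\pi_n(x,y)$ by $f_1^*f_2^*$. Powers of $\jz$ are absorbed by decreasing the constant in $\omega$. The points with $\delta\ge\varsigma/2$ contribute as claimed, by \eqref{eq:third} and \eqref{eq:linear}.

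At the other points $\varsigma\le2\sigma\jz$, because $\delta(\bar z)\ge\rho$. It is thus enough to bound their contribution with $\sigma$ in place of $\varsigma$. By \eqref{eq:linear},
\begin{equation*}
f_1f_2\le C\jz^Cf_1^*f_2^*\delta^2/\sigma^2,
\end{equation*}
and \eqref{eq:count} settles the terms in $\delta^{-2}$ and $\delta^{-4}$. Next, by \eqref{eq:third} and \eqref{eq:linear},
\begin{equation*}
f_1(z)f_2^\sharp(z)\le C\jz^C\frac{f_1^*}\sigma\,\delta(z)^{-d}\int_{B(z,\delta(z)/2)}|\nabla^2f_2|.
\end{equation*}
On this ball, $\delta$ and $\jz$ are comparable to their values at $z$. In particular, the weights $\delta(z)^{-d}$ of the balls containing a given point have a bounded sum. The remaining sum is therefore at most
\begin{equation*}
Cf_1^*\sigma^{-1-d}\int_Ke^{-c|\zeta|^2}|\nabla^2f_2|\le Cf_1^*f_2^*\sigma^{-3},
\end{equation*}
by \eqref{eq:hessian}.
\end{proof}

Given $R>0$, write $\hat z=z+Re$, $\hat\pi_n=\pi_n(\hat x,\hat y)$, $\hat\rho=\min\{\delta(\hat x),\delta(\hat y),\sqrt n\}$ and
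\begin{equation*}
\varepsilon=\frac1{\hat\rho}+v\log\frac{2\sqrt n}{\hat\rho},\qquad\varepsilon'=\frac1{\hat\rho}+\sqrt n\,v^2.
\end{equation*}
Since $\log(2s)\le C\sqrt s$ for $s\ge1$, we have $\varepsilon\le C\varepsilon'$.

\begin{proposition}\label{prop:comparison}
There exist $R,\rho_0\ge1$ such that, for admissible triples and with $q_n=q_n(x,y)$:
\begin{enumerate}[label=(\roman*)]
\item $|q_n/\hat\pi_n-1|\le C\varepsilon$ if $v\le n^{-1/8}$;
\item $q_n\le\hat\pi_ne^{C\varepsilon'}$ always;
\item $q_n\ge\hat\pi_ne^{-C\varepsilon'}$ if $v\le2v_0$ and $\rho\ge\rho_0$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:comparison} and Theorem \ref{thm:LLT}]
Put $W=\exp(n^{1/8}v)$. We first show by induction on $n$ that, for a suitable $R\ge30b$, all admissible triples satisfy
\begin{equation}\label{eq:apriori}
q_n\le4W\hat\pi_n.
\end{equation}
The constants in Steps 1 and 2 do not depend on $R$.

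\smallskip\noindent\textit{Step 1: a telescoping identity.}
Suppose that $n\ge2$, $v\le v_0$, and that \eqref{eq:apriori} holds for smaller lengths. Let $\tau$ be the exit time of $Z$ from $K$, let $(\mathcal F_t)$ be its filtration, and put $\Psi_t=\pi_{n-t}(\hat Z_t,\hat y)$. Fix $1\le t\le n-1$ and split $(n,\hat x,\hat y)$ at time $t$.

Condition on $\mathcal F_{t-1}$, on the event $\{\tau>t-1\}$. Let $z'$ be the conditional mean of $\hat Z_t$, so that $\delta(z')\ge R-b$. By Lemma \ref{lem:walk}(c), $z'$ is also the mean at time $t$ of the Brownian bridge going from $\hat Z_{t-1}$ at time $t-1$ to $\hat y$ at time $n$. By the same lemma and \eqref{eq:vi}, the two covariances differ by $O(v+\jz/\sigma)$, with $\zeta$ evaluated at $\hat Z_t$.

Now $\Psi_{t-1}$ is the expectation of $f_2$ at time $t$ for this Brownian bridge, killed outside $K$. The probability that it is killed during $[t-1,t]$, or lands outside $B(z',\delta(z')/8)$, is at most $Ce^{-c\delta(z')^2}$. By \eqref{eq:doubling}, these events contribute $O(f_2(z')\delta(z')^{-4})$. Expand $f_2$ to second order at $z'$ under both laws. Since $|\hat Z_t-z'|\le2b$, Lemma \ref{lem:interior} gives
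\begin{equation}\label{eq:onestep}
\bigl|\e[\Psi_t-\Psi_{t-1}\mid\mathcal F_{t-1}]\bigr|\le C\,\e[D_t(\hat Z_t)\mid\mathcal F_{t-1}],
\end{equation}
where $D_t=f_2^\sharp+(v+\jz/\sigma)f_2\delta^{-2}+f_2\delta^{-4}$.

On $\{\tau>t-1\}$, the path $Z+be$ stays in $K$ up to time $t$. Apply \eqref{eq:apriori} to this piece. Its weight is $\exp(t^{1/8}v_1)\le We^{|\zeta|}$. Lemma \ref{lem:walk}(a) and \eqref{eq:doubling} then give
\begin{equation}\label{eq:marginal}
\pr(\hat Z_t=z,\ \tau>t-1)\le CW\sigma^{-d}e^{-c|\zeta|^2}f_1(z).
\end{equation}
By Lemma \ref{lem:sums}, the expectation of \eqref{eq:onestep} on $\{\tau>t-1\}$ is at most $CW\hat\pi_n(v+1/\sigma)\varsigma^{-2}$, where $\varsigma=\max\{\sigma,\hat\rho\}$. As $\sigma^2\asymp\min\{t,n-t\}$,
\begin{equation*}
\sum_{t=1}^{n-1}\frac1{\sigma\varsigma^2}\le\frac C{\hat\rho},\qquad\sum_{t=1}^{n-1}\frac1{\varsigma^2}\le C\log\frac{2\sqrt n}{\hat\rho}.
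\end{equation*}
Finally, $\Psi_{n-1}\ge1-Ce^{-c\delta(\hat y)^2}$, and $\pr(\tau>n-1)=q_n$ because $y\in K$. Summing the increments of $\Psi_t\mathbf 1_{\tau>t}$, we get
\begin{equation}\label{eq:telescope}
q_n\bigl(1-O(1/\hat\rho)\bigr)+\sum_{t=1}^{n-1}\e[\Psi_t;\tau=t]=\hat\pi_n\bigl(1+O(W\varepsilon)\bigr).
\end{equation}

\smallskip\noindent\textit{Step 2: closing the induction.}
Choose a large $n_1$. Then choose $R\ge\sqrt{n_1}$ so large that $\hat\pi_n\ge1/4$ for $n\le n_1$. This gives \eqref{eq:apriori} for these $n$.

Let $n>n_1$. If $v\ge n^{-1/16}$, then $W\ge\exp(n^{1/16})\ge1/\hat\pi_n$ by \eqref{eq:polylower}, and \eqref{eq:apriori} holds. Otherwise
\begin{equation*}
\varepsilon\le n_1^{-1/2}+n^{-1/16}\log(2\sqrt n),
\end{equation*}
which is as small as we wish. Dropping the nonnegative sum in \eqref{eq:telescope} gives $q_n\le2\hat\pi_n(1+W/2)$, hence \eqref{eq:apriori}.

\smallskip\noindent\textit{Step 3: conclusion.}
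From now on $R$ is fixed. On $\{\tau=t\}$ we have $\delta(\hat Z_t)\le R|e|$, so $\Psi_t\le Cf_2\delta^{-4}$. By \eqref{eq:marginal} and Lemma \ref{lem:sums}, the sum in \eqref{eq:telescope} is $O(W\hat\pi_n/\hat\rho)$. If $v\le n^{-1/8}$, then $W\le3$ and $q_n\le12\hat\pi_n$. This proves (i) for $n>n_1$, and (i) is trivial for $n\le n_1$.

By Lemma \ref{lem:interior}, $\hat\pi_n=\pi_n(x,y)(1+O(1/\rho))$ when $\rho\ge1$. Theorem \ref{thm:LLT} follows.

For $v\le n^{-1/8}$, (ii) and (iii) follow from (i), since $C\varepsilon\le1/2$ when $\rho\ge\rho_0$ and $\rho_0$ is large. For $v>n^{-1/8}$ we have $\varepsilon'\ge n^{1/4}$, so (ii) follows from \eqref{eq:polylower}. To get (iii) in that case, tilt $X$ to have mean $(y-x)/n$, which does not change $q_n$. Theorem \ref{thm:LLT} for the tilted walk, which has $v=0$, and \eqref{eq:polylower} give $q_n\ge cn^{-C}\ge e^{-C'\varepsilon'}$.
\end{proof}

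\section{Construction of the couplings}\label{sec:coupling}

\subsection{Coupling at one time}
We enlarge $\sigma_0$ when needed.

\begin{lemma}\label{lem:onetime}
Let $(n,x,y)$ be admissible, with $v\le v_0$ and $\rho\ge\rho_0$. Split it at an integer time $t$ with $\sigma\ge\sigma_0$, and put
\begin{equation*}
\Theta=1+\sigma/\rho+\sigma\sqrt n\,v^2.
\end{equation*}
Then $Z^K_t$ and $B^K_t$ can be coupled so that $\e e^{\kappa|Z^K_t-B^K_t|}\le e^{C\kappa\Theta}$ for all $\kappa\le\kappa_0$.
\end{lemma}

\begin{proof}
We apply Proposition \ref{prop:transport} to $Y=Z^K_t+Re$ and $F=f_1f_2$, the splitting being that of $(n,\hat x,\hat y)$. The Markov property gives
\begin{equation}\label{eq:law}
\pr(Z^K_t=z)=\pr(Z_t=z)\,\frac{q_{t_1}(x,z)\,q_{t_2}(z,y)}{q_n(x,y)}.
\end{equation}
By Proposition \ref{prop:comparison} and \eqref{eq:vi}, the fraction is at most
\begin{equation*}
\frac{F(\hat z)}{\hat\pi_n}\exp\Bigl(C\Bigl(\frac1{\delta(\hat z)}+\frac{\Theta+|\zeta|^2}\sigma\Bigr)\Bigr).
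\end{equation*}
The reverse bound, with $-C$ in place of $C$, holds if $\delta(z)\ge\rho_0$ and $|\zeta|\le v_0\sigma$.

Together with Lemma \ref{lem:walk}(a) and \eqref{eq:split}, the upper bound gives $(T1)$ for large $\sigma$. Since $\sigma v\le\sqrt\Theta$, the error term in Lemma \ref{lem:walk}(b) is $O(\mathcal E)$. This gives $(T3)$, and $(T2)$ for $|\zeta|\le v_0\sigma$. For $|\zeta|>v_0\sigma$ we have $\mathcal E\ge v_0|\zeta|^2$, and $(T2)$ follows from Lemma \ref{lem:walk}(a).

Thus $Y$ is coupled with the position at time $t$ of the conditioned Brownian bridge from $\hat x$ to $\hat y$. By Lemma \ref{lem:contraction}, removing the shifts costs at most $3R|e|$.
\end{proof}

\subsection{Bridges}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $M(n,x,y)$ be the minimum of $\e e^{\kappa\|Z^K-B^K\|}$ over all couplings. Put
\begin{equation*}
G(n,z)=1+\Bigl(\frac{\sqrt n}{1+\delta(z)}\Bigr)^{1/2},\qquad\W=\W(n,x,y)=\frac{e^{\beta nv^2}G(n,x)G(n,y)}{q_n(x,y)}.
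\end{equation*}
Here $\beta>0$ is fixed so that $4\beta$ is smaller than the constant $c$ of Lemma \ref{lem:walk}(a). We prove by induction on $n$ that, for suitable $\alpha$ and $\kappa$,
\begin{equation}\label{eq:induction}
M(n,x,y)\le2n^\alpha\W^{1/2}.
\end{equation}
We shall choose large constants $T$ and $\alpha$, then a large $n_2$ depending on $T$, and finally a small $\kappa$. Constants depending on $T$ are denoted by $C_T$.

If $n\le n_2$ or $v>v_0$, then \eqref{eq:induction} follows from Lemma \ref{lem:contraction} for small $\kappa$. So assume $n>n_2$ and $v\le v_0$.

\smallskip\noindent\textit{The recursion.}
Split at an integer time $t$, couple $Z^K_t$ with $B^K_t$, and let $D$ be their distance. Given both positions, each process consists of two independent conditioned bridges. Couple each piece of the walk optimally with a conditioned Brownian bridge having the same endpoints. Then move the middle endpoint to $B^K_t$ by Lemma \ref{lem:contraction}. This gives
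\begin{equation*}
M(n,x,y)\le\e\bigl[e^{\kappa D}\bigl(M(t_1,x,Z^K_t)+M(t_2,Z^K_t,y)\bigr)\bigr].
\end{equation*}
Let $\W_1,\W_2$ be the values of $\W$ for the two pieces. By the induction hypothesis and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:recursion}
M(n,x,y)\le2\bigl(\e e^{2\kappa D}\bigr)^{1/2}\sum_{i=1,2}t_i^\alpha(\e\W_i)^{1/2}.
\end{equation}
Compute $\e\W_i$ by \eqref{eq:law}. The denominator of $\W_i$ cancels one factor $q$, and the other factor is at most one. What remains is an expectation for the unconditioned bridge. By \eqref{eq:vi}, Lemma \ref{lem:walk}(a) and \eqref{eq:count},
\begin{equation}\label{eq:EW}
\e\W_i\le Ce^{\beta(t_i+\sigma^2)v^2}\Bigl(\frac{t_i}{\sigma^2}\Bigr)^{1/4}\frac{G(n,x_i)}{q_n(x,y)},\qquad x_1=x,\quad x_2=y.
\end{equation}
Note that $t_i+\sigma^2\le n$. All these estimates are symmetric in the two ends, so we may assume $\delta(x)\le\delta(y)$. Put $\delta=\delta(x)$ and $\ell=\lceil T(1+\delta)^2\rceil$.

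\smallskip\noindent\textit{Case 1: $\ell\le n/2$, and either $\delta<\rho_0$ or $(1+\delta)\sqrt n\,v^2\le1$.}
Take $t=\ell$. If $\delta\ge\rho_0$, Lemma \ref{lem:onetime} applies with $\Theta\le C_T$. If $\delta<\rho_0$, then $t\le C_T$, and by \eqref{eq:split} any coupling has $\e e^D\le C_T$. In both cases $\e e^{2\kappa D}\le e^{C_T\kappa}$.

Moreover, $t_1/\sigma^2\le2$ and $t_2/\sigma^2=n/\ell\le G(n,x)^4/T$. So \eqref{eq:EW} gives $\e\W_1\le C\W$ and $\e\W_2\le CT^{-1/4}\W$. By \eqref{eq:recursion},
\begin{equation*}
M(n,x,y)\le2n^\alpha\W^{1/2}\cdot C_0\bigl(2^{-\alpha}+T^{-1/8}\bigr)e^{C_T\kappa},
\end{equation*}
where $C_0$ does not depend on $T$, $\alpha$ or $\kappa$.

\smallskip\noindent\textit{Case 2: all other triples.}
Take $t=\lfloor n/2\rfloor$. Either $\ell>n/2$, or $\delta\ge\rho_0$ and $\sqrt n/\delta\le2nv^2$. For $n_2$ large, both alternatives give $\rho\ge\rho_0$ and $\Theta\le C_T(1+nv^2)$ in Lemma \ref{lem:onetime}. Here $t_i\le2n/3$ and $\sigma^2\le n/4$, so $\e\W_i\le Ce^{-\beta nv^2/12}\W$. Enlarging $C_0$ if needed,
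\begin{equation*}
M(n,x,y)\le2n^\alpha\W^{1/2}\cdot C_0(2/3)^\alpha\exp\bigl(C_T\kappa(1+nv^2)-\beta nv^2/24\bigr).
\end{equation*}

\smallskip
Choose $T\ge2\sigma_0^2$ and $\alpha$ with $C_0((2/3)^\alpha+T^{-1/8})\le1/2$. For $\kappa$ small, both cases yield \eqref{eq:induction}.

It remains to rewrite this bound. We have $p_n(y-x)\le Cn^{-d/2}e^{-cnv^2}$ and $p_n(y-x)\le\max p_1<1$. Hence
\begin{equation*}
\log(2n)+nv^2\le C\log\bigl(1/p_n(y-x)\bigr).
\end{equation*}
Since $G\le2n^{1/4}$ and $P_n=p_nq_n$, \eqref{eq:induction} gives $M\le P_n(x,y)^{-C}$. Replacing $\kappa$ by $\kappa/C$ and using Jensen's inequality proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:LD}]
Tilt $X$ to have mean $\theta$ and decorrelate it. The tilt does not change the law of $Z^K$, and now $v=0$, so $p_n(y-x)\ge cn^{-d/2}$. Take $\rho_1$ large. For large $n$, Theorem \ref{thm:LLT} and \eqref{eq:polylower} give $q_n\ge cn^{-C}$. For the remaining $n$, the walk cannot reach the boundary and $q_n=1$. Apply Theorem \ref{thm:main}, whose constant is uniform under tilting, and Markov's inequality.
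\end{proof}

\subsection{Meanders and Doob transforms}
\begin{proof}[Proof of Theorem \ref{thm:free}]
In case (a), put $h_n(x)=\pr(\tau_x>n)$, with $h_0=k_0=\mathbf 1_K$. In case (b), put $h_n=V$ and $k_n=u$ for all $n$. In both cases, the conditioned walk is at $z$ at time $t$ with probability
\begin{equation}\label{eq:lawfree}
p_t(z-x)\,q_t(x,z)\,h_{n-t}(z)/h_n(x).
\end{equation}
Given this position, its past is a conditioned bridge, and its future is an independent process of the same type with horizon $n-t$. The same holds for Brownian motion.

The Brownian survival probability is log-concave and nondecreasing. It satisfies the second bound in \eqref{eq:doubling}, by the same proof. The function $u$ inherits these properties by \eqref{eq:DW}. So, as in Lemma \ref{lem:contraction}, changing the starting point moves the conditioned Brownian motion by at most the same amount.

\smallskip\noindent\textit{Step 1.} We claim that
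\begin{equation}\label{eq:survival}
\Bigl|\frac{h_n(x)}{k_n(\hat x)}-1\Bigr|\le C\Bigl(\frac1{\delta(\hat x)}+\frac1{\sqrt n}\Bigr).
\end{equation}
By \eqref{eq:DW}, it is enough to treat case (a), and we may take $n$ large. Let $\bar z=\hat x$, $\sigma=\sqrt n$ and $f=\pi_n(\hat x,\cdot)$. Lemma \ref{lem:boundary} applies, and $k_n(\hat x)=\int\gamma f\asymp f^*$.

Let $z$ be a point of the relevant coset with $|\zeta|\le\sigma^{1/3}$ and $\delta(z)\ge C$. Proposition \ref{prop:comparison}(i) and Lemmas \ref{lem:walk}(b) and \ref{lem:interior} give
\begin{equation*}
P_n(x,z-Re)=\Bigl(1+O\Bigl(\frac1{\delta(\hat x)}+\frac1{\delta(z)}+\frac{\jz^3}\sigma\Bigr)\Bigr)\int_{z+Q}\gamma f.
\end{equation*}
By \eqref{eq:linear}, the errors add up to $O(f^*/\delta(\hat x)+f^*/\sigma)$. The remaining region contributes $O(f^*/\sigma)$ to both $h_n(x)$ and $k_n(\hat x)$, by \eqref{eq:linear}, Proposition \ref{prop:comparison}(ii) and Lemma \ref{lem:walk}(a). This proves \eqref{eq:survival}.

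\smallskip\noindent\textit{Step 2.} Let $t\le n/2$ or $t=n$, and take
\begin{equation*}
\bar z=\hat x,\qquad\sigma=\sqrt t,\qquad F=\pi_t(\hat x,\cdot)\,k_{n-t},\qquad\Theta=1+\sigma/\delta(x).
\end{equation*}
The first factor of $F$ satisfies \eqref{eq:repulsion} and the second is nondecreasing. Also, $k_n(\hat x)=\int\gamma F\asymp F^*$. Suppose that $\delta(x)$ and $\sigma$ exceed large constants. Then $(T1)$--$(T3)$ follow from \eqref{eq:lawfree} as in Lemma \ref{lem:onetime}, with \eqref{eq:survival} in place of the estimates on $q_{t_2}$ and $q_n$. So the positions at time $t$ can be coupled with $\e e^{\kappa D}\le e^{C\kappa\Theta}$. For bounded $t$ and any $x$, every coupling has $\e e^D$ bounded, because the Brownian position has the Gaussian tail in $(T1)$.

\smallskip\noindent\textit{Step 3.} Let $N(n,x)$ be the minimum of $\e e^{\kappa\|\Delta\|}$, and put $H(n,x)=k_n(x+\sqrt ne)/h_n(x)$. We show by induction that
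\begin{equation*}
N(n,x)\le An^\alpha\bigl(G(n,x)H(n,x)\bigr)^{1/2}.
\end{equation*}
Let $\ell=\lceil T(1+\delta(x))^2\rceil$. Take $t=\ell$ if $\ell\le n/2$, and $t=n$ otherwise. In all cases, Step 2 gives $\e e^{2\kappa D}\le e^{C_T\kappa}$.

For $z=x+\sigma\zeta\in K$ we have
\begin{equation*}
h_{n-t}(z)\le Ck_{n-t}(z+\sqrt ne)\le C\jz^Ck_n(x+\sqrt ne).
\end{equation*}
In case (a) this holds because $k_n(x+\sqrt ne)\ge c$. In case (b) it follows from \eqref{eq:survival} and \eqref{eq:doubling}. In particular, $H\ge c$.

Average over $z$ with \eqref{eq:lawfree}. As in \eqref{eq:EW}, the mean of $\W(t,x,z)$ is at most $CG(n,x)H(n,x)$. If $t<n$, the mean of $G(n-t,z)H(n-t,z)$ is at most $CT^{-1/4}G(n,x)H(n,x)$. Use \eqref{eq:induction} on $[0,t]$ and the induction hypothesis on $[t,n]$. The argument leading to \eqref{eq:recursion} gives
\begin{equation*}
N(n,x)\le e^{C_T\kappa}\,C\bigl(1+AT^{-1/8}\bigr)n^\alpha\bigl(G(n,x)H(n,x)\bigr)^{1/2}.
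\end{equation*}
This closes the induction for $T$ and $A$ large and $\kappa$ small. Decreasing $\kappa$ and using Jensen's inequality gives $N\le CnH$, which is the theorem.
\end{proof}

\appendix
\section{Estimates for the Brownian survival probability}\label{app:BM}

\begin{proof}[Proof of Lemma \ref{lem:interior}]
By scaling, the event $\{\sup_{s\le r^2}|B(s)-2se/r|<r\}$ has a positive probability independent of $r$. On it, $z+B(s)+sw$ stays in $K$ up to time $r^2$, and $B(r^2)\succeq re$. The Markov property gives the first bound in \eqref{eq:doubling}. In particular $f(z+\delta e)\le Cf(z)$, while $\delta(z+\delta e)\ge2\delta$. Iterating, and using $\eta\preceq|\eta|e$, gives the second bound.

Next we show that every nonnegative solution $h$ of \eqref{eq:PDE} in $K$ satisfies
\begin{equation}\label{eq:parabolic}
|\nabla^jh(z)|\le Cr^{-j-d}\int_{B(z,r)}h,\qquad r<\delta(z),\quad j\le2.
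\end{equation}
By scaling, take $r=1$. Since $w\in K$, the function $U(s,\xi)=h(z+\xi+sw)$ is defined for $s\ge0$ and $|\xi|\le1$. It solves $\partial_sU+\frac12\Delta U=0$. Interior estimates for the heat equation bound $|\nabla^jU(0,0)|$ by a constant times the integral of $U$ over $[0,1]\times B(0,1/2)$. Let $\varphi>0$ be the first Dirichlet eigenfunction of the unit ball. As $U\ge0$, Green's formula gives $\frac d{ds}\int U\varphi\le C\int U\varphi$. So this integral is at most $C\int_{B(0,1)}U(0,\cdot)$, which proves \eqref{eq:parabolic}.

With $h=f$ and \eqref{eq:doubling}, we get the bounds on $\nabla f$ and $\nabla^2f$. Now take $h=w\cdot\nabla f=-\frac12\Delta f$, which is also a nonnegative solution. Let $z'\in B(z,\delta/4)$. The interior gradient estimate for the Poisson equation $\Delta\nabla^2f=-2\nabla^2h$ gives
\begin{equation*}
|\nabla^3f(z')|\le C\delta^{-1-d}\int_{B(z',\delta/8)}|\nabla^2f|+C\delta\sup_{B(z',\delta/8)}|\nabla^2h|.
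\end{equation*}
Bound the last term by \eqref{eq:parabolic} with $r=\delta/8$, and use $h\le C|\nabla^2f|$. This proves \eqref{eq:third}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:boundary}]
\textit{Step 1: a bound on the drift term.}
Put $z_1=z-\sigma^2w+\jz\sigma e$. Since $\bar z\succeq\sigma^2w$, we have $\delta(z_1)\ge\sigma$. By monotonicity and \eqref{eq:doubling},
\begin{equation*}
f(z)\le f(z_1+\sigma e+\sigma^2w)\le Cf(z_1).
\end{equation*}
By concavity, $(z_1-z)\cdot\nabla\log f(z)\ge\log f(z_1)-\log f(z)\ge-C$. In other words,
\begin{equation}\label{eq:drift}
0\le-\tfrac12\Delta f=w\cdot\nabla f\le C\sigma^{-2}f+\jz\sigma^{-1}e\cdot\nabla f.
\end{equation}
This bound does not involve the size of $w$.

\smallskip\noindent\textit{Step 2: linear decay.} We claim that
\begin{equation}\label{eq:barrier}
f(z)\le C_1\frac{\delta(z)}s\,f(z+se)\qquad\text{if }\delta(z)\le s\le\sigma/\jz.
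\end{equation}
Let $z_0\in\partial K$ be nearest to $z$. Let $\nu$ be the inward unit normal of a supporting hyperplane at $z_0$, and let $\Omega=K\cap B(z_0,2s)$. By \eqref{eq:doubling}, $\sup_\Omega f\le Cf(z+se)$.

Rescale so that $s=1$ and $\sup_\Omega f=1$. Since $e\cdot\nabla f\ge0$, \eqref{eq:drift} gives $\Delta f+8e\cdot\nabla f\ge-C$ in $\Omega$. With $\lambda=8|e|+1$ and a large constant $A$, the function
\begin{equation*}
z'\mapsto|z'-z_0|^2+A\bigl(1-e^{-\lambda\nu\cdot(z'-z_0)}\bigr)
\end{equation*}
satisfies the reverse inequality. It dominates $f$ on $\partial\Omega$, and its value at $z$ is $O(\delta(z))$. The maximum principle proves \eqref{eq:barrier}.

By \eqref{eq:doubling} at the point $\bar z+\sigma e$, we have $f\le C\jz^Cf^*$. Combining this with \eqref{eq:barrier} for $s=\sigma/\jz$ gives \eqref{eq:linear}.

For \eqref{eq:repulsion}, take $s=2C_1\delta(z)$, with $C_1\ge1$. If $s\le\sigma/\jz$, then $f(z+se)\ge2f(z)$, and concavity gives $e\cdot\nabla\log f(z)\ge(\log2)/s$. Otherwise, \eqref{eq:repulsion} follows from $e\cdot\nabla f\ge0$.

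\smallskip\noindent\textit{Step 3: the Hessian.}
By \eqref{eq:linear}, Lemma \ref{lem:interior} and \eqref{eq:drift},
\begin{equation*}
f+\sigma|\nabla f|+\sigma^2|\Delta f|\le C\jz^Cf^*\qquad\text{in }K.
\end{equation*}
We use the following theorem \cite[Thm~3.2.1.2 and its proof]{Gr}: if $\Omega$ is bounded and convex, $h\in H^1_0(\Omega)$ and $\Delta h\in L^2(\Omega)$, then $\|\nabla^2h\|_{L^2}\le C\|\Delta h\|_{L^2}$, with $C$ depending only on the diameter of $\Omega$. Rescale to $\sigma=1$ and apply it in $K\cap B(z,2)$, to the product of $f$ and a smooth cutoff equal to one on $B(z,1)$. The Cauchy--Schwarz inequality gives \eqref{eq:hessian}.
\end{proof}

\section{Proof of the transport inequality}\label{app:transport}

We identify densities with measures, and write $A^r$ for the open $r$-neighborhood of a set $A$. The density $g$ is a log-concave perturbation of $\gamma$. So it satisfies the Gaussian isoperimetric inequality \cite{BL}: with $\Phi$ the standard normal distribution function,
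\begin{equation*}
\Phi^{-1}\bigl(g(A^r)\bigr)\ge\Phi^{-1}\bigl(g(A)\bigr)+r/\sigma.
\end{equation*}
For $a\le3/4$ we have $a(\Phi^{-1})'(a)\le C/\sqrt{\log(1/a)}$. Hence, if $g(A)\ge ae^{-\lambda}$ with $a\le3/4$ and $\lambda>0$, then
\begin{equation}\label{eq:iso}
g(A^r)\ge a\qquad\text{for }r=C\sigma\lambda/\sqrt{\log(1/a)}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:transport}]
\textit{Step 1: a shift removes the terms $1/\delta$.}
Add to $Y$ an independent uniform point of $Q$, and let $\tilde m$ be the resulting density. It still satisfies $(T1)$. Integrating \eqref{eq:repulsion} gives, for $z\in K$ and $s\ge0$,
\begin{equation}\label{eq:gain}
F(z+se)\ge F(z)\exp\Bigl(\frac{c\log(1+s)}{1+\delta(z)}-\frac{C_s\jz}\sigma\Bigr).
\end{equation}
Fix a large $s$ and put $\eta=(s+\mathrm{diam}\,Q)e$. We claim that
\begin{equation}\label{eq:shift}
\begin{aligned}
g(z+\eta)&\ge\tilde m(z)e^{-C\mathcal E(z)}&&\text{for all }z,\\
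\tilde m(z+\eta)&\ge g(z)e^{-C\mathcal E(z)}&&\text{if }|\zeta|\le c\sigma.
\end{aligned}
\end{equation}
For the first line, let $z\in z_0+Q$ with $m(z_0)>0$. Then $z+\eta\succeq z_0+se$, and the gain in \eqref{eq:gain} at $z_0$ outweighs the term $C/\delta(z_0)$ in $(T2)$. For the second line, let $z\in K$ and $z+\eta\in z_0+Q$ with $z_0\in\Lambda$. Then $z_0\succeq z+se$ and $\delta(z_0)\ge s+\delta(z)$. So $(T3)$ applies at $z_0$, and the gain at $z$ outweighs $C/\delta(z_0)$. In both cases $\gamma$ changes by a factor $e^{O(\jz/\sigma)}$.

\smallskip\noindent\textit{Step 2: comparison of neighborhoods.}
For $0<a\le1/2$, put $L=\log(1/a)$ and $r(a)=C_2(\Theta+L)$. We claim that, for $C_2$ large,
\begin{equation}\label{eq:strassen}
\tilde m(A)=a\ \Rightarrow\ g(A^{r(a)})\ge a,\qquad g(A)=a\ \Rightarrow\ \tilde m(A^{r(a)})\ge a.
\end{equation}
Let $c_1>0$ be a small constant.

Suppose first that $\Theta+L\ge c_1\sigma\sqrt L$. By $(T1)$, the ball $\{|\zeta|^2\le C(L+\Theta/\sigma)\}$ has mass greater than $1-a$ for both measures, so it meets $A$. Its diameter is at most
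\begin{equation*}
C(\sigma\sqrt L+\sqrt{\sigma\Theta})\le C'(\Theta+L).
\end{equation*}
It is therefore contained in $A^{r(a)}$, and \eqref{eq:strassen} holds.

Suppose now that $\Theta+L<c_1\sigma\sqrt L$, and put $\lambda=\sqrt L(\Theta+L)/\sigma$. Then $\lambda\le c_1L$, $\sqrt L\le c_1\sigma$ and $\Theta/\sigma\le CL$. By $(T1)$, for either measure, the mean of $\mathcal E$ conditioned on a set of mass at least $a/2$ is at most $C\lambda$.

If $\tilde m(A)=a$, then \eqref{eq:shift} and Jensen's inequality give $g(A+\eta)\ge ae^{-C\lambda}$. Inequality \eqref{eq:iso} restores the mass $a$ after an enlargement by $C\sigma\lambda/\sqrt L=C(\Theta+L)$.

If $g(A)=a$, consider first any set $A_1$ with $g(A_1)\ge a$. The region $\{|\zeta|>c\sigma\}$ has $g$-mass at most $Ce^{-c'\sigma^2}$. For $c_1$ small, this is at most $a/(2\sigma)$, because $L\le c_1^2\sigma^2$. Removing this region and using \eqref{eq:shift} and Jensen's inequality, we get
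\begin{equation*}
\tilde m(A_1+\eta)\ge g(A_1)e^{-C_3\lambda},
\end{equation*}
with $C_3$ independent of the small constant $c_1$. If $C_3c_1\le1/2$, then $ae^{C_3\lambda}\le\sqrt a<3/4$. So \eqref{eq:iso} provides $A_1=A^{C(\Theta+L)}$ with $g(A_1)\ge ae^{C_3\lambda}$. This proves \eqref{eq:strassen}.

\smallskip\noindent\textit{Step 3: duality.}
Put $r(a)=r(1-a)$ for $a>1/2$. Then, for every $a\in(0,1)$,
\begin{equation}\label{eq:alllevels}
\tilde m(A)\ge a\ \Rightarrow\ g(A^{r(a)})\ge a.
\end{equation}
For $a\le1/2$, pass to a subset of mass exactly $a$. For $a>1/2$, if \eqref{eq:alllevels} failed, the complement of $A^{r(a)}$ would contain a set $A'$ of $g$-mass $a'\in(1-a,1/2]$. By \eqref{eq:strassen}, the set $(A')^{r(a')}$, which is disjoint from $A$, would have $\tilde m$-mass greater than $1-a$. This is impossible.

We conclude by duality, a classical route from concentration to transport inequalities. Let $\varphi_1,\varphi_2$ be bounded continuous functions with $\varphi_1(z)-\varphi_2(z')\le e^{\kappa|z-z'|}$. Put
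\begin{equation*}
\varphi_1^\downarrow(a)=\sup\{s:\tilde m(\varphi_1\ge s)\ge a\},
\end{equation*}
and define $\varphi_2^\downarrow$ in the same way with $g$. Applying \eqref{eq:alllevels} to $\{\varphi_1\ge\varphi_1^\downarrow(a)\}$ gives $\varphi_2^\downarrow(a)\ge\varphi_1^\downarrow(a)-e^{\kappa r(a)}$. Integrating in $a$, with $\kappa=\kappa_0=1/(2C_2)$,
\begin{equation*}
\int\varphi_1\tilde m-\int\varphi_2g\le\int_0^1e^{\kappa_0r(a)}\,da\le3e^{\Theta/2}.
\end{equation*}
By Kantorovich duality \cite[Thm~5.10]{Vi}, some coupling of $\tilde m$ and $g$ has expected cost $e^{\kappa_0|z-z'|}$ at most $3e^{\Theta/2}$. Returning to $Y$ changes distances by at most $\mathrm{diam}\,Q$. Since $\Theta\ge1$, we obtain $\e e^{\kappa_0|Y-Y'|}\le e^{C'\kappa_0\Theta}$. Jensen's inequality extends this to all $\kappa\le\kappa_0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BL} D. Bakry and M. Ledoux, L\'evy--Gromov's isoperimetric inequality for an infinite dimensional diffusion generator, \textit{Invent. Math.} 123 (1996).
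\bibitem{BR} R. N. Bhattacharya and R. Ranga Rao, \textit{Normal approximation and asymptotic expansions}, Wiley, 1976.
\bibitem{Bo} C. Borell, Convex measures on locally convex spaces, \textit{Ark. Mat.} 12 (1974).
\bibitem{Ch} S. Chatterjee, A new approach to strong embeddings, \textit{Probab. Theory Related Fields} 152 (2012).
\bibitem{DTW1} D. Denisov, A. Tarasov and V. Wachtel, Berry--Esseen inequality for random walks conditioned to stay positive, arXiv:2412.08502.
\bibitem{DTW2} D. Denisov, A. Tarasov and V. Wachtel, Corrected diffusion approximation for random walks conditioned to stay positive, arXiv:2602.18120.
\bibitem{DW15} D. Denisov and V. Wachtel, Random walks in cones, \textit{Ann. Probab.} 43 (2015).
\bibitem{DW19} D. Denisov and V. Wachtel, Alternative constructions of a harmonic function for a random walk in a cone, \textit{Electron. J. Probab.} 24 (2019).
\bibitem{DiWu} E. Dimitrov and X. Wu, KMT coupling for random walk bridges, \textit{Probab. Theory Related Fields} 179 (2021).
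\bibitem{DuWa} J. Duraj and V. Wachtel, Invariance principles for random walks in cones, \textit{Stochastic Process. Appl.} 130 (2020).
\bibitem{GX} I. Grama and H. Xiao, Local limit theorems for conditioned random walks by the heat kernel approximation, arXiv:2509.14009.
\bibitem{Gr} P. Grisvard, \textit{Elliptic problems in nonsmooth domains}, Pitman, 1985.
\bibitem{GHS} E. Gwynne, N. Holden and X. Sun, A mating-of-trees approach for graph distances in random planar maps, \textit{Probab. Theory Related Fields} 177 (2020).
\bibitem{KMT} J. Koml\'os, P. Major and G. Tusn\'ady, An approximation of partial sums of independent RV's, and the sample DF, I and II, \textit{Z. Wahrsch. Verw. Gebiete} 32 (1975) and 34 (1976).
\bibitem{LTF} G. F. Lawler and J. A. Trujillo Ferreras, Random walk loop soup, \textit{Trans. Amer. Math. Soc.} 359 (2007).
\bibitem{Qi} W. Qian, Coupling Brownian loop soups and random walk loop soups at all polynomial scales, arXiv:2601.02992.
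\bibitem{RT} K. Raschel and P. Tarrago, Boundary behavior of random walks in cones, \textit{Markov Process. Related Fields} 26 (2020).
\bibitem{Va} N. Th. Varopoulos, Potential theory in conical domains, \textit{Math. Proc. Cambridge Philos. Soc.} 125 (1999).
\bibitem{Vi} C. Villani, \textit{Optimal transport: old and new}, Springer, 2009.
\bibitem{Za} A. Yu. Zaitsev, Multidimensional version of the results of Koml\'os, Major and Tusn\'ady for vectors with finite exponential moments, \textit{ESAIM Probab. Stat.} 2 (1998).
\end{thebibliography}

\end{document}
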